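\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

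\title[The Homotopy Type of an \'Etale Stack from a Single Chart]{On the Homotopy Type of Higher \'Etale Stacks:\\ Single Charts, Monoids and Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi expressed the homotopy type of a higher \'etale differentiable stack as a colimit over the monoid of self-embeddings of $\R^n$. We extend this formula to stacks over an arbitrary \'etale base, and give a necessary and sufficient condition for a full subcategory of contractible charts to serve as the indexing category. A single chart suffices in symplectic geometry: $B\Gamma^{Sp}_{2k}$ is the classifying space of the discrete monoid of symplectic self-immersions of $\R^{2k}$. For smooth and contact stacks, we replace the monoid by a group, at the cost of a plus construction. In particular, the discrete group of contactomorphisms of $\R^{2k+1}$ has the homology of the contact Haefliger space. Finally, we show that the literal symplectic analogue of Segal's theorem is false: for no area form on $\R^2$ does the monoid of self-embeddings, or the group of automorphisms, have the homology of $B\Gamma^{Sp}_2$. As a consequence $\Symp(\R^2,\omega_0)$ is not perfect, which answers a question of McDuff in dimension two.
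\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be an $\infty$-sheaf on the site of $n$-manifolds and local diffeomorphisms, and let $\Pi(F)$ be the homotopy type of the associated \'etale differentiable stack. The main theorem of Carchedi's paper \cite[\S3.4]{Car} is the formula
\begin{equation}\label{eq:car}
\Pi(F)\simeq \colim_{\Emb(\R^n)^{op}}F(\R^n),
\end{equation}
where $\Emb(\R^n)$ is the discrete monoid of smooth self-embeddings. For the terminal sheaf, this is Segal's theorem $B\Emb(\R^n)\simeq B\Gamma^n$ \cite[Proposition 1.3]{Seg}. For the sheaf of symplectic forms, it presents $B\Gamma^{Sp}_{2k}$ by a category whose objects are \emph{all} the symplectic forms on $\R^{2k}$. In this paper we ask which other indexing categories can be used. We are especially interested in those with one object, and in groups.

\subsection{Charts of Higher \'Etale Stacks}

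Write $\E$ for the $\infty$-category of sheaves as above, with $n\ge1$, and fix $Y\in\E$. One may think of $Y$ as a type of geometric structure. A \emph{chart} of $Y$ is a map $U\to Y$ from an $n$-manifold. For a set $\U$ of charts, let $\Imm(\U)$ be the full subcategory of $\E_{/Y}$ that it spans. Let $\Emb(\U)\subset\Imm(\U)$ have the same objects, and those morphisms whose underlying local diffeomorphism is injective. For $F\to Y$, put $F_Y(U)=\Map_Y(U,F)$. If $\C$ is either of these categories and the charts in $\U$ are contractible, there is a natural map (Section \ref{sec:charts})
$$\kappa_F:\colim_{U\in\C^{op}}F_Y(U)\longrightarrow\Pi(F).$$
We say that $\C$ \emph{computes homotopy types over $Y$} if $\kappa_F$ is an equivalence for every $F\to Y$.

The earlier results closest to this setting are \eqref{eq:car}, Moerdijk's presentation of the classifying space of an \'etale groupoid by embeddings between members of a contractible basis \cite{Moe}, and Clough's treatment of \eqref{eq:car} by cofinality arguments \cite{Clo}. They use charts which \emph{embed} into arbitrarily small open sets. No single symplectic chart does so, for reasons of volume.

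\subsection{Foliations with Transverse Structures}

Segal also proved that the discrete group $\Diff(\R^n)$ has the homology of $B\Gamma^n$ \cite[Propositions 1.3 and 3.1]{Seg}. McDuff obtained a volume-preserving analogue in dimensions at least three \cite{McD81}. For contact structures, Nariman proved the compactly supported Mather--Thurston theorem, and pointed out that the statement for the open ball was not known \cite[\S1]{Nar}.

In the symplectic case, the first homology group is already a problem. The group of volume-preserving diffeomorphisms of $\R^n$ is perfect for $n\geq3$ \cite{McD80}. McDuff asked whether $\Symp(\R^{2k},\omega_0)$ is perfect, noting that this was unknown even for $\R^2$ \cite[Question 1.2]{McD02}. For an area form of \emph{finite} total area, Cristofaro-Gardiner, Humili\`ere and Seyfaddini showed that the group is not perfect \cite{CHS}; see also the survey \cite{CG}. Their argument compactifies the plane to a sphere, so it does not apply to $\omega_0$.

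\subsection{Organization and Main Results}

Section \ref{sec:review} recalls what we need from \cite{Car}. In Section \ref{sec:charts} we prove the following extension of \eqref{eq:car}. Call $\U$ \emph{immersively dense} if for every chart $V\to Y$ and every $v\in V$, some $U\in\U$ has a map $U\to V$ over $Y$ whose image contains $v$. Call $\U$ \emph{dense} if this map can always be chosen injective.

\begin{mainthm}\label{A}
Let $Y\in\E$, and let $\U$ be a set of contractible charts of $Y$.
\begin{enumerate}
\item $\Imm(\U)$ computes homotopy types over $Y$ if and only if $\U$ is immersively dense.
\item $\Emb(\U)$ computes homotopy types over $Y$ if $\U$ is dense, and only if $\U$ is immersively dense.
\end{enumerate}
\end{mainthm}

Formula \eqref{eq:car} is the case $Y=1$, $\U=\{\R^n\}$ of (2). The weaker hypothesis in (1) allows a single symplectic chart.

\begin{mainthm}\label{B}
Let $Y$ be the sheaf of symplectic forms, or the sheaf of volume forms with $n\geq2$. Let $(U,\omega)$ be a contractible chart of $Y$. The monoid $\Imm_\omega(U)$ of local diffeomorphisms $U\to U$ preserving $\omega$ computes homotopy types over $Y$ if and only if $U$ has a structure-preserving local diffeomorphism to the standard $\R^n$. In particular, for all $k\geq1$,
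$$B\Imm_{\omega_0}(\R^{2k})\simeq B\Gamma^{Sp}_{2k}.$$
\end{mainthm}

In Section \ref{sec:group} we pass from monoids to groups. A map of spaces is \emph{acyclic} if its homotopy fibers have the integral homology of a point. Such a map is an isomorphism on homology with any local coefficients, and exhibits its target as a plus construction of its source.

\begin{mainthm}\label{C}
Let $Y$ be the terminal sheaf or the sheaf of cooriented contact structures. Let $\R^n\to Y$ be the standard chart, and $G$ its discrete group of automorphisms. For every $F\to Y$, the natural map
$$\Pi(\R^n\times_YF)_{hG}\longrightarrow\Pi(F)$$
is acyclic. In particular $B\Cont(\R^{2k+1})\to B\Gamma^{ct}_{2k+1}$ is acyclic, where $\Cont$ denotes all coorientation-preserving contactomorphisms.
\end{mainthm}

When $F$ is a sheaf of sets, $\R^n\times_YF$ is the \'etal\'e space of $F_Y$ over $\R^n$. For $F=Y=1$ the theorem is Segal's.

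One would like Theorem \ref{B} to hold with embeddings, and Theorem \ref{C} to hold for symplectic forms. Section \ref{sec:area} disproves both statements.

\begin{mainthm}\label{D}
Let $\omega$ be any area form on $\R^2$, of finite or infinite area. There is a real vector space $T$ of dimension $2^{\aleph_0}$, and homomorphisms
$$T\longrightarrow\Symp(\R^2,\omega)\subset\Emb_\omega(\R^2)\longrightarrow T$$
with composite the identity, such that $BT\to B\Gamma^{Sp}_2$ is null-homotopic. Consequently:
\begin{enumerate}
\item the maps from $B\Emb_\omega(\R^2)$ and $B\Symp(\R^2,\omega)$ to $B\Gamma^{Sp}_2$ fail to be injective on integral homology in every positive degree;
\item $B\Emb_\omega(\R^2)$ is not weakly equivalent to $B\Gamma^{Sp}_2$ by any map;
\item $\Symp(\R^2,\omega)$ is not perfect.
\end{enumerate}
\end{mainthm}

Thus immersive density does not suffice in Theorem \ref{A}(2). In dimension two, \emph{every} contractible symplectic chart has the homotopy type $B\Gamma^{Sp}_2$ if one uses its self-immersions, and \emph{none} does if one uses its self-embeddings. We do not decide the corresponding questions about embeddings and symplectomorphisms of $\R^{2k}$ for $k\geq2$.

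\subsection{Higher Categorical Background}

We follow \cite{HTT}, and use ``space'' and ``$\infty$-groupoid'' interchangeably. All groups and monoids are discrete. The subscript $hG$ denotes homotopy orbits.

\section{A Review of \'Etale Stacks and Their Homotopy Types}\label{sec:review}

Every $n$-dimensional \'etale differentiable $\infty$-stack is the prolongation $j^n_!F$ of an object $F\in\E$, and $\Pi(F)$ means $\Pi_\infty(j^n_!F)$. We use two facts.

\begin{prop}[{\cite[\S\S3.1--3.2]{Car}}]
The functor $\Pi$ preserves colimits and sends a manifold to its homotopy type. If $j^n_!F$ is presented by an \'etale Lie groupoid $\Gamma$, then $\Pi(F)\simeq B\Gamma$.
\end{prop}

Let $O_\epsilon\subset\R^n$ be the open ball of radius $\epsilon$ about the origin. The \emph{stalk} of $F$ is $F_0=\colim_{\epsilon\to0}F(O_\epsilon)$.

\begin{prop}\label{prop:stalk}
The functor $F\mapsto F_0$ preserves colimits and finite limits, and detects equivalences.
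\end{prop}

\begin{proof}
The map $\R^n\to1$ is an effective epimorphism in $\E$, and $\E_{/\R^n}$ is the $\infty$-topos of sheaves on the topological space $\R^n$ \cite[Appendix C]{Car}. So restriction to this $\infty$-topos preserves colimits and limits, and detects equivalences. It is hypercomplete \cite[7.2.3.6, 7.2.1.12]{HTT}, so equivalences in it are detected at the points of $\R^n$. Translations identify the stalk of $F$ at any point with $F_0$.
\end{proof}

Let $Y$ be the terminal sheaf, or the sheaf of symplectic forms, of volume forms, or of cooriented contact structures. Each such structure is locally standard, so the standard chart $\R^n\to Y$ is an effective epimorphism. Its \v{C}ech nerve is the nerve of the groupoid $\Gamma$ of germs of local automorphisms of $\R^n$. Hence $\Pi(Y)\simeq B\Gamma$ is the corresponding Haefliger classifying space \cite{Hae}. We write $\Gamma^n$, $\Gamma^{Sp}_{2k}$ and $\Gamma^{ct}_{2k+1}$ for $\Gamma$ in the smooth, symplectic and contact cases.

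\section{The Homotopy Type in Terms of a Family of Charts}\label{sec:charts}

\subsection{Dense Families}

Let $\C$ be $\Imm(\U)$ or $\Emb(\U)$. For $F\to Y$, put $\C_{/F}=\C\times_{\E_{/Y}}\E_{/F}$. There is a tautological map
$$\varepsilon_F:\colim_{U\in\C_{/F}}U\longrightarrow F.$$
If all the charts in $\U$ are contractible, then $\Pi$ takes the source of $\varepsilon_F$ to the classifying space of $\C_{/F}$. This space is $\colim_{\C^{op}}F_Y$ by \cite[3.3.4.6]{HTT}. We define $\kappa_F=\Pi(\varepsilon_F)$.

The next proposition is a variant of the comparison lemma for sites. It does not need contractibility.

\begin{prop}\label{prop:dense}
Suppose that $\C=\Imm(\U)$ with $\U$ immersively dense, or that $\C=\Emb(\U)$ with $\U$ dense. Then $\varepsilon_F$ is an equivalence for every $F\to Y$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:stalk}, it is enough to show that the fiber of $(\varepsilon_F)_0$ over each $z\in F_0$ is contractible. Represent $z$ by a map $O_r\to F$. For $W\in\E_{/F}$, the fiber of $W_0\to F_0$ over $z$ is
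$$E(W)=\colim_{\epsilon\to0}\Map_F(O_\epsilon,W).$$
The fiber of $(\varepsilon_F)_0$ is therefore $\colim_{\C_{/F}}E$. This is the classifying space of the total space $\mathcal P$ of the left fibration over $\C_{/F}$ classified by $E$. We show that $\mathcal P$ is cofiltered, and hence weakly contractible \cite[\S5.3.1]{HTT}.

A diagram in $\mathcal P$ indexed by a finite simplicial set $I$ consists of a diagram $X:I\to\C_{/F}$ and a point $\xi\in\lim_I E\circ X$. Finite limits of spaces commute with filtered colimits. So $\xi$ is represented, for some $\epsilon$, by a cone from $O_\epsilon$ to $X$ in $\E_{/F}$. This cone takes the point $\iota\in E(O_\epsilon)$ given by the identity map to $\xi$. After decreasing $\epsilon$, the finitely many local diffeomorphisms $O_\epsilon\to X(i)$ are injective.

By hypothesis there are $U\in\U$ and $h:U\to O_\epsilon$ over $Y$ with $0$ in its image, and $h$ is injective if $\C=\Emb(\U)$. Regard $U$ as lying over $F$ through $h$. Composing with $h$ gives a cone from $U$ to $X$ in $\C_{/F}$. The fiber of $E(U)\to E(O_\epsilon)$ over $\iota$ is the set of germs at $0$ of sections of $h$, which is nonempty. Any of its points lifts the cone to $\mathcal P$.
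\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Both sufficiency statements follow by applying $\Pi$ to Proposition \ref{prop:dense}.

Suppose that $\U$ is not immersively dense, and choose a chart $V\to Y$ and a point $v\in V$ witnessing this. Shrinking $V$, we may take it to be a ball. For each $U\in\U$, the map $\Map_Y(U,V\setminus\{v\})\to\Map_Y(U,V)$ is an equivalence. If $\kappa_V$ and $\kappa_{V\setminus\{v\}}$ were both equivalences, naturality would make $V\setminus\{v\}\to V$ a weak equivalence. But $S^{n-1}$ is not contractible.
\end{proof}

\subsection{Segal's Theorem with One Symplectic Chart}

\begin{lem}\label{lem:wrap}
For $n\geq2$ and $\epsilon>0$, there is a volume-preserving local diffeomorphism $\R^n\to(-\epsilon,\epsilon)^n$. If $n$ is even, it can be chosen symplectic.
\end{lem}

\begin{proof}
Choose a diffeomorphism $g:\R\to(0,\pi\epsilon^2)$, and define $w:\R^2\to\mathbb C$ by
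$$w(x,y)=\sqrt{g(x)/\pi}\;e^{2\pi i\,y/g'(x)}.$$
This takes values in the disc of radius $\epsilon$, and pulls the area form back to $dg\wedge d(y/g')=dx\wedge dy$. Apply $w$ to the coordinate pairs $(x_1,x_2),(x_3,x_4),\dots$. If $n$ is odd, apply it once more to the last two coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}(1), we must decide when $\{U\}$ is immersively dense. If it is, then $U$ maps over $Y$ to the standard chart. Conversely, compose such a map with the one from Lemma \ref{lem:wrap} and with a translation. We obtain maps from $U$ into arbitrarily small neighborhoods of $0\in\R^n$ whose images contain $0$. Since every chart is locally standard, $\{U\}$ is immersively dense. The last assertion is the case $F=Y$.
\end{proof}

As a first use, we recover a special case of Haefliger's connectivity results.

\begin{cor}\label{cor:sc}
$B\Gamma^{Sp}_{2k}$ is simply connected.
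\end{cor}

\begin{proof}
It is connected, and its fundamental group is the group completion of $\Imm_{\omega_0}(\R^{2k})$. An element $f$ of this monoid agrees near $0$ with a compactly supported symplectomorphism $g$. By Lemma \ref{lem:wrap}, there are $u,u'$ in the monoid with $fu=gu$ and $gu'=u'$. So $[f]=[g]=1$.
\end{proof}

\section{Replacing the Monoid by a Group}\label{sec:group}

In this section $Y$ and $G$ are as in Theorem \ref{C}. In the smooth case, a map is \emph{admissible} if it is an orientation-preserving embedding, and $\delta_t$ is multiplication by $t>0$. In the contact case, the standard structure is $\ker(dz+\sum x_idy_i)$, a map is \emph{admissible} if it is a coorientation-preserving contact embedding, and $\delta_t(x,y,z)=(tx,ty,t^2z)$. Let $\D\subset\R^n$ be the closed unit ball. Our one geometric input is the disc theorem (\cite{Pal}, \cite[Theorem 2.6.7]{Gei}):

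\begin{quote}
\emph{If $\phi$ and $\psi$ are admissible maps from a neighborhood of $\D$ to a connected open set $W\subset\R^n$, then some $g\in G$ with compact support in $W$ satisfies $g\phi=\psi$ near $\D$.}
\end{quote}

Let $G_\D\subset G$ be the subgroup of elements which are the identity near $\D$. The main step is the following.

\begin{prop}\label{prop:acyclic}
The group $G_\D$ is acyclic.
\end{prop}

Segal's argument \cite[\S3]{Seg} is the model for cutting $\R^n$ along a sequence of spheres and applying an infinite repetition trick. The walls below are the ``fat spheres'' of Fournier-Facio, Monod and Nariman \cite{FMN}. Their acyclicity criterion needs acyclic stabilizers, which we do not have. We identify the resulting spectral sequence with a twisted Hochschild complex instead.

\subsection{Walls and Shells}

\begin{dfn}
A \textbf{wall} $w$ is an equivalence class of admissible maps $\phi$ from a neighborhood of $\D$ to $\R^n$, two maps being equivalent if they agree near $\partial\D$. It determines the ball $\D_w=\phi(\D)$. We write $w<w'$ if $\D_w\subset\inte\D_{w'}$, and write $[t]$ for the wall of $\delta_t$. A \textbf{system} is a sequence of walls $[1]=w_0<w_1<\cdots$ whose balls exhaust $\R^n$.
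\end{dfn}

Admissible maps defined near $\D_w$ act on $w$ by composition.

\begin{lem}\label{lem:ext}
Let $w<w'$ and $u<u'$. If $h$ is admissible, defined near $\D_w$, and $h(w)=u$, then there is an admissible $h'$, defined near $\D_{w'}$, with $h'=h$ near $\D_w$ and $h'(w')=u'$.
\end{lem}

\begin{proof}
Choose representatives $\phi_w,\phi_{w'},\phi_{u'}$, and put $h''=\phi_{u'}\phi_{w'}^{-1}$. Both $h''\phi_w$ and $h\phi_w$ map $\D$ into $\inte\D_{u'}$. The disc theorem gives $g$, with compact support in $\inte\D_{u'}$, such that $gh''\phi_w=h\phi_w$ near $\D$. Take $h'=gh''$.
\end{proof}

By induction, any two finite chains of walls of the same length are related by an admissible map, and \emph{$G_\D$ acts transitively on systems}.

For $w<w'$, let $K(w,w')$ be the group of elements of $G$ with compact support in the shell $\inte\D_{w'}\setminus\D_w$. Put $K=K([1],[2])$. An admissible map $e$ carrying $([1],[2])$ to $(w,w')$ gives an isomorphism $K\cong K(w,w')$. For a second choice $e'$, the map $e^{-1}e'$ is the identity near both boundary spheres. So the isomorphism is canonical up to an inner automorphism. A chain $w<w'<w''$ now gives a homomorphism
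$$m:K\times K\cong K(w,w')\times K(w',w'')\subset K(w,w'')\cong K.$$
Up to conjugation, $m$ is independent of all choices. We fix one representative.

\begin{lem}\label{lem:mult}
The homomorphisms $m(m\times\id)$ and $m(\id\times m)$ are conjugate. On each finitely generated subgroup $L\subset K$, both $m(-,1)$ and $m(1,-)$ are conjugate to the inclusion.
\end{lem}

\begin{proof}
Both bracketings are conjugate to the map $K^3\to K$ defined by a chain of four walls.

Choose $1<s<s'<2$ with $L\subset K([s],[s'])$. We compute $m$ from a chain $[1]<[t]<[2]$. For $t\in(s',2)$, Lemma \ref{lem:ext} gives an $e$ which is the identity near $\delta_{s'}\D$ and carries $[2]$ to $[t]$. With this choice, $m(x,1)=x$ for $x\in L$. For $t\in(1,s)$, the disc theorem gives an $e$ supported in $\inte\delta_s\D$ which carries $[1]$ to $[t]$. With this choice, $m(1,x)=x$ for $x\in L$.
\end{proof}

\subsection{A Twisted Hochschild Complex}

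Fix a field $\F$. Put $P=\prod_{j\geq0}K$ and $R=H_*(P;\F)$. Homology commutes with directed unions, and conjugating elements can be chosen separately in each coordinate of $P$. So two homomorphisms into $P$ induce the same map on homology if they are coordinatewise conjugate on every finitely generated subgroup. By Lemma \ref{lem:mult}, applying $m$ in each coordinate makes $R$ a connected graded cocommutative bialgebra. Such a bialgebra has an antipode. Thus $R$ is a group object in the category of connected graded cocommutative coalgebras, in which the product is $\otimes$. We calculate with generalized elements of this group object, that is, with coalgebra maps into $R$.

Define homomorphisms $\sigma,\tau:P\to P$ by
$$\sigma(x_0,x_1,\dots)=(1,x_0,x_1,\dots),\qquad \tau(x)_j=m(\tau(x)_{j-1},x_j),$$
where $\tau(x)_{-1}=1$. We use the same letters for the induced coalgebra maps of $R$. The shift $\sigma$ commutes with $m$ and with $\tau$. Hence $\sigma$ is an endomorphism of the group object $R$, and
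\begin{equation}\label{eq:tau}
\tau(y)=\sigma(\tau(y))\,y=\tau(\sigma(y))\,y.
\end{equation}

\begin{lem}\label{lem:theta}
The map $\theta:R\to R$, $\theta(g)=\sigma(g)^{-1}g$, is an isomorphism of coalgebras.
\end{lem}

\begin{proof}
We check that it is bijective on generalized elements. By \eqref{eq:tau}, $\theta(\tau(y))=y$. If $\theta(g)=\theta(h)$, then $c=hg^{-1}$ satisfies $\sigma(c)=c$. Now \eqref{eq:tau} reads $\tau(c)=\tau(c)c$, so $c=1$.
\end{proof}

Define a semi-simplicial $G_\D$-set $X_\bullet$ as follows. A $p$-simplex is a tuple $(x^0,\dots,x^p)$ of systems which interlace:
$$x^0_1<x^1_1<\dots<x^p_1<x^0_2<x^1_2<\cdots.$$
The face $d_i$ omits $x^i$.

\begin{lem}\label{lem:ss}
The space $\|X_\bullet\|_{hG_\D}$ has the $\F$-homology of a point.
\end{lem}

\begin{proof}
Merging the $x^i$ identifies a $p$-simplex with one system $(w_l)_{l\geq0}$. So $G_\D$ is transitive on $X_p$, with stabilizer $\prod_{l\geq0}K(w_l,w_{l+1})$. Identify this stabilizer with $P^{p+1}$ by placing the shell numbered $l=(p+1)j+i$, where $0\le i\le p$, in coordinate $j$ of factor $i$. The skeletal spectral sequence then has $E^1_{p,*}=R^{\otimes(p+1)}$.

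The face $d_i$ deletes the walls $w_l$ with $l\geq1$ and $l\equiv i+1\pmod{p+1}$. For $i<p$, it merges the shells $(i,j)$ and $(i+1,j)$. For $i=p$, it merges $(p,j-1)$ with $(0,j)$ when $j\geq1$, and leaves the shell $(0,0)$ alone. By Lemma \ref{lem:mult}, the induced maps on homology are
\begin{align*}
d_i(y_0,\dots,y_p)&=(y_0,\dots,y_iy_{i+1},\dots,y_p)\qquad(i<p),\\
d_p(y_0,\dots,y_p)&=(\sigma(y_p)y_0,y_1,\dots,y_{p-1}).
\end{align*}
Consider the map
$$(g_0,\dots,g_p)\longmapsto\bigl(\sigma(g_p)^{-1}g_0,\;g_0^{-1}g_1,\;\dots,\;g_{p-1}^{-1}g_p\bigr).$$
It takes the operation of omitting $g_i$ to the face $d_i$ above. It is also an isomorphism. Indeed, a preimage of $(y_0,\dots,y_p)$ is determined by $g_i=g_0y_1\cdots y_i$ and $\theta(g_0)=\sigma(y_1\cdots y_p)y_0$, and Lemma \ref{lem:theta} applies.

So $(E^1,d^1)$ is isomorphic to the complex $R^{\otimes(\bullet+1)}$ whose $i$th face applies the counit to the $i$th factor. The map $x\mapsto1\otimes x$ contracts that complex onto $\F$. Hence $E^2$ is $\F$, in bidegree $(0,0)$.
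\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:acyclic}]
Let $\zeta\in H_d(G_\D;\F)$ with $d>0$. Compute group homology from the free semi-simplicial $G_\D$-set whose $q$-simplices are all tuples $(g_0,\dots,g_q)$. There is a finite symmetric set $\Sigma\subset G_\D$, containing $1$, such that $\zeta$ comes from $\|Z\|/G_\D\simeq\|Z\|_{hG_\D}$. Here $Z$ consists of the tuples with $q\le d$ and all $g_i^{-1}g_j\in\Sigma$.

Choose a system $[1]<v_1<v_2<\cdots$ with $sv_l<v_{l+1}$ for all $s\in\Sigma$ and $l\geq1$. To a simplex $\gamma=(g_0,\dots,g_q)$ of $Z$, assign the system
$$x(\gamma)=\bigl([1],\;g_0v_{q+1},\;g_0v_{q+1+(d+1)},\;g_0v_{q+1+2(d+1)},\;\dots\bigr).$$
If $g$ and $g'$ are vertices of one simplex of $Z$, then $gv_l<g'v_{l'}$ whenever $l<l'$. So the systems assigned to a strictly increasing chain of faces of $\gamma$ interlace. This defines an equivariant map from the barycentric subdivision of $Z$ to $X_\bullet$.

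It follows that $\|Z\|_{hG_\D}\to BG_\D$ factors through $\|X_\bullet\|_{hG_\D}$, and $\zeta=0$ by Lemma \ref{lem:ss}. Since $\F$ was arbitrary, the reduced integral homology of $G_\D$ vanishes too.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Let $G_{(0)}\subset G$ consist of the elements which are the identity near the origin. It is the directed union of the groups $\delta_tG_\D\delta_t^{-1}$, so it is acyclic.

Consider the map $(\R^n)_{hG}\to Y$ in $\E$. The fiber of $(\R^n)_0\to Y_0$ over a germ of a structure is the set of germs of local diffeomorphisms to $\R^n$ which induce that structure. This set is nonempty, by Darboux's theorem in the contact case. The group $G$ acts transitively on it, by the disc theorem and, in the smooth case, a reflection. The stabilizers are conjugate to $G_{(0)}$. So on stalks, each fiber of $(\R^n)_{hG}\to Y$ is $BG_{(0)}$. Colimits in $\E$ are universal, so the same is true of the base change
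$$F':=(\R^n\times_YF)_{hG}\longrightarrow F.$$

A space is acyclic exactly when its unreduced suspension is contractible. Hence a map of spaces $A\to A'$ is acyclic exactly when $A'\amalg_AA'\to A'$ is an equivalence. By Proposition \ref{prop:stalk}, $F\amalg_{F'}F\to F$ is an equivalence in $\E$. Since $\Pi$ preserves colimits, the map $\Pi(\R^n\times_YF)_{hG}\simeq\Pi(F')\to\Pi(F)$ is acyclic. For $F=Y$, this is the map $BG\to B\Gamma$. \qed

\section{The Area-Preserving Case}\label{sec:area}

Symplectic shells of different volumes are not isomorphic, so the argument of Section \ref{sec:group} breaks down for symplectic forms. We now show that in dimension two its conclusion fails as well.

\subsection{Spectral Invariants}

We recall Viterbo's invariants \cite[\S\S2--3]{Vit92}, with coefficients in $\Z/2$. Let $N$ be a closed connected manifold. A smooth function $S:N\times\R^l\to\R$ is \emph{quadratic at infinity} if it differs from a nondegenerate quadratic form on $\R^l$ by a function bounded in $C^1$. For $0\neq u\in H^*(N)$, let $c(u,S)$ be the infimum of those $c$ for which the image of $u$ under the Thom isomorphism is nonzero in $H^*(\{S\le c\},\{S\le-C\})$, where $C\gg0$. These numbers have the following properties.

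\begin{itemize}
\item[(V1)] $c(u,S)$ is a critical value of $S$, and $c(u,S)\le c(u,S+g)$ for any smooth $g\geq0$ on $N$.
\item[(V2)] $c(\pi^*u,\pi^*S)\geq c(u,S)$ for a smooth map $\pi:N'\to N$ with $\pi^*u\neq0$.
\item[(V3)] $c(u\smile u',S\oplus S')\geq c(u,S)+c(u',S')$ if $u\smile u'\neq0$. Here $(S\oplus S')(q,\xi,\eta)=S(q,\xi)+S'(q,\eta)$.
\item[(V4)] $c(\mu,-S)=-c(1,S)$, where $\mu$ is the top class of $N$.
\end{itemize}

Now take $N=S^1=\R/\Z$, and $\lambda=p\,dq$ on $T^*S^1$. Let $\phi$ be generated by a compactly supported Hamiltonian. Let $s_\phi$ be the compactly supported function with $\phi^*\lambda-\lambda=ds_\phi$, and let $L_\phi$ be the image under $\phi$ of the zero section. By \cite{Sik}, $L_\phi$ has a generating function $S$ which is quadratic at infinity. This means that $(q,\xi)\mapsto(q,\partial_qS)$ is a diffeomorphism from the regular level set $\{\partial_\xi S=0\}$ onto $L_\phi$. We add a constant so that $S$ corresponds to $s_\phi\circ\phi^{-1}$ under this diffeomorphism, and put
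$$\ell_-(\phi)=c(1,S),\qquad\ell_+(\phi)=c(\mu,S).$$
These numbers depend only on $L_\phi$ and the function $s_\phi\circ\phi^{-1}$ on it \cite{Vit92,The}. They satisfy $\ell_+(\phi\psi)\le\ell_+(\phi)+\ell_+(\psi)$ and $\ell_+(\phi^{-1})=-\ell_-(\phi)$; see \cite[\S3]{Vit92} and \cite[\S2]{MVZ}. Therefore
\begin{equation}\label{eq:tri}
\ell_-(\phi)+\ell_+(\psi)\le\ell_+(\phi\psi)\le\ell_+(\phi)+\ell_+(\psi).
\end{equation}

\subsection{A One-Sided Bound}

As observed in \cite{MVZ}, a bound on $\ell_+-\ell_-$ makes $\ell_+$ a quasimorphism. Shelukhin proved such a bound when $L_\phi$ lies in a bounded annulus \cite{She}. We need one when $L_\phi$ is confined on one side only. The idea of comparing $L_\phi$ with its rotations is taken from Guillermou--Vichery \cite{GV} and Viterbo \cite{Vit22}.

\begin{prop}\label{prop:bound}
If $a>0$ and $L_\phi\subset\{p>-a\}$, then $\ell_+(\phi)-\ell_-(\phi)\le a$.
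\end{prop}

\begin{proof}
Choose a smooth $\rho:[0,1]\to[0,1]$ which vanishes on $[0,\frac12]$, has $\rho'>0$ on $(\frac12,1)$, and equals $1$ to infinite order at $t=1$. It defines a smooth self-map of $S^1$ of degree one. Choose a smooth $g:S^1\to[0,a]$ with $g=a\rho$ on $[\frac12,1]$. For the generating function $S$ of $L_\phi$, define
$$W(t,q,\xi,\eta)=S(q+\rho(t),\xi)-S(q,\eta).$$
This function is quadratic at infinity over the torus. The pullbacks of $\mu$ along $(t,q)\mapsto q+\rho(t)$ and $(t,q)\mapsto q$ have product the top class $\nu$ of the torus. By (V1)--(V4),
$$c(\nu,W+g)\geq c(\nu,W)\geq c(\mu,S)+c(\mu,-S)=\ell_+(\phi)-\ell_-(\phi).$$
It remains to show that every critical value of $W+g$ is at most $a$.

At a critical point, $\partial_\xi S$ vanishes at $(q+\rho(t),\xi)$. So $\partial_qS(q+\rho(t),\xi)$ is the $p$-coordinate of a point of $L_\phi$, and exceeds $-a$. If $t\in(\frac12,1)$, then
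$$\partial_t(W+g)=\rho'(t)\bigl(\partial_qS(q+\rho(t),\xi)+a\bigr)>0,$$
a contradiction. Hence $t\in[0,\frac12]$ and $\rho(t)=0$. The vanishing of the derivatives in $q$, $\xi$ and $\eta$ says that $(q,\xi)$ and $(q,\eta)$ generate the same point of $L_\phi$. So $\xi=\eta$, and the critical value is $g(t)\le a$.
\end{proof}

\subsection{A Homomorphism on the Monoid of Embeddings}

Write $r=\pi|z|^2$ and $q=\arg(z)/2\pi$, so that $\omega_0=dr\wedge dq$. By \cite{GS}, the plane with any area form is symplectomorphic to $D_A=\{r<A\}$ for some $0<A\le\infty$. Put $M=\Emb_{\omega_0}(D_A)$. Let $M_0\subset M$ consist of the embeddings which are the identity near the origin.

\begin{lem}\label{lem:cutoff}
For $f\in M_0$ and $b<A$, there is a $\phi$, generated by a Hamiltonian with compact support in $\R^2\setminus\{0\}$, which agrees with $f$ on $\overline{D_b}$.
\end{lem}

\begin{proof}
The maps $f_t(z)=f(tz)/t$, for $t_0\le t\le1$, are symplectic embeddings $D_A\to\R^2$. They are all the identity on one disc about $0$, and $f_{t_0}$ is the identity on $\overline{D_b}$ if $t_0$ is small. This isotopy is generated by Hamiltonians $H_t$ on the discs $f_t(D_A)$, which we normalize to vanish near $0$. Multiply $H_t$ by $\chi\circ f_t^{-1}$, where $\chi$ has compact support in $D_A$ and equals $1$ near $\overline{D_b}$. The resulting flow gives $\phi$.
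\end{proof}

For $f\in M_0$, the forms $f^*(r\,dq)-r\,dq$ and $f^*dq-dq$ are closed and vanish near $0$. Let $\alpha_f$ and $\beta_f$ be their primitives on $D_A$ which vanish near $0$.

Fix $a\in(0,A)$. Identify $\R^2\setminus\{0\}$ with $\{p>-a\}\subset T^*S^1$ by $p=r-a$, so that $\partial D_a$ is the zero section. Choose $\phi$ as in Lemma \ref{lem:cutoff} with $b\geq a$, and extend it by the identity to $T^*S^1$. Then $L_\phi=f(\partial D_a)$, and $s_\phi=\alpha_f-a\beta_f$ on $\partial D_a$. So the number
$$\ell_a(f):=\ell_+(\phi)$$
does not depend on $\phi$.

\begin{lem}\label{lem:la}
\begin{enumerate}
\item $|\ell_a(fg)-\ell_a(f)-\ell_a(g)|\le a$ for all $f,g\in M_0$.
\item If $f\in M_0$ has compact support, then $\ell_a(f)=O(a)$ as $a\to A$.
\item Let $h$ be a smooth function on $(0,A)$ which vanishes near $0$, and let $T_h\in M_0$ be the twist $(q,r)\mapsto(q-h'(r),r)$. Then $\ell_a(T_h)=h(a)$.
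\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose $\psi$ agreeing with $g$ on $\overline{D_a}$, and $\phi$ agreeing with $f$ on a closed disc containing $\overline{D_a}\cup g(\overline{D_a})$. Then $\phi\psi$ agrees with $fg$ on $\overline{D_a}$. Apply \eqref{eq:tri} and Proposition \ref{prop:bound}.

If $f$ preserves $\partial D_a$, then $\alpha_f-a\beta_f$ is constant on that circle. This constant is a generating function, so it equals $\ell_a(f)$. In (2), both $\alpha_f$ and $\beta_f$ are constant on an outer annulus of $D_A$, which gives the claim. In (3), the constant is
\[-\int_0^a(r-a)h''(r)\,dr=h(a).\qedhere\]
\end{proof}

Let $Q$ be the vector space of all real functions on $(0,A)$, modulo those which are $O(a)$ as $a\to A$. By Lemma \ref{lem:la}, the rule $f\mapsto[a\mapsto\ell_a(f)]$ is a homomorphism $\Phi_0:M_0\to Q$, and it vanishes on compactly supported elements.

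\begin{prop}\label{prop:Phi}
$\Phi_0$ extends to a homomorphism $\Phi:M\to Q$.
\end{prop}

\begin{proof}
Every symplectic germ between points of $D_A$ extends to a compactly supported symplectomorphism of $D_A$. So each $f\in M$ can be written as $f=uf_0$, with $u$ compactly supported and $f_0\in M_0$. Put $\Phi(f)=\Phi_0(f_0)$. If also $f=u'f_0'$, then $f_0'=(u'^{-1}u)f_0$, and $u'^{-1}u$ is a compactly supported element of $M_0$. Hence $\Phi$ is well defined.

Let $g=vg_0$ be a second such decomposition. Let $v'$ equal $f_0vf_0^{-1}$ on the image of $f_0$, and the identity elsewhere. It is a compactly supported symplectomorphism, and $fg=(uv')(f_0g_0)$. So $\Phi(fg)=\Phi(f)+\Phi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Fix $a_0\in(0,A)$, and a smooth function $\chi$ on $(0,A)$ which vanishes on $(0,a_0]$ and equals $1$ near $A$. Let $T$ be the real span of the functions $\chi(a)a^\nu$ if $A=\infty$, or of the functions $\chi(a)(A-a)^{-\nu}$ if $A<\infty$, where $\nu>1$. These functions are linearly independent in $Q$. So $T$ has dimension $2^{\aleph_0}$, and the injection $T\to Q$ has a linear retraction.

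The assignment $h\mapsto T_h$ is a homomorphism $T\to\Symp(D_A)$. Compose $\Phi$ with the retraction to get a homomorphism $M\to T$. By Lemma \ref{lem:la}(3), the composite $T\to M\to T$ is the identity.

The map $BM\to B\Gamma^{Sp}_2$ factors through the equivalence $B\Imm_{\omega_0}(D_A)\simeq B\Gamma^{Sp}_2$ of Theorem \ref{B}. By Lemma \ref{lem:wrap}, some $u\in\Imm_{\omega_0}(D_A)$ has image in $D_{a_0}$. Then $T_hu=u$ for all $h\in T$. In other words, $u$ is a natural transformation from the trivial homomorphism $T\to\Imm_{\omega_0}(D_A)$ to $h\mapsto T_h$. So $BT\to B\Gamma^{Sp}_2$ is null-homotopic.

For $d\geq1$, the group $H_d(BT;\Z)=\Lambda^d_{\mathbb Q}T$ is nonzero. It is a direct summand of the homology of both $B\Symp(D_A)$ and $BM$, and it maps to zero in the homology of $B\Gamma^{Sp}_2$. This proves (1). The case $d=1$ gives (3), and together with Corollary \ref{cor:sc} it gives (2).
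\end{proof}

\begin{rmk}
The proof gives explicit examples. For $\nu>1$, any twist $T_h$ of the standard plane with $h(r)=r^\nu$ for large $r$ is not a product of commutators in $\Symp(\R^2,\omega_0)$. The error term $O(a)$ in the definition of $Q$ cannot be made smaller: the rotations correspond to linear $h$, and they lie in the perfect group $SL_2(\R)$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Car} D. Carchedi, \emph{On the homotopy type of higher orbifolds and Haefliger classifying spaces}, Adv. Math. 294 (2016); arXiv:1504.02394.

\bibitem{Clo} A. Clough, \emph{The homotopy theory of differentiable sheaves}, arXiv:2309.01757.

\bibitem{CG} D. Cristofaro-Gardiner, \emph{Low-dimensional topology and symplectic dynamics}, arXiv:2510.07680.

\bibitem{CHS} D. Cristofaro-Gardiner, V. Humili\`ere and S. Seyfaddini, \emph{PFH spectral invariants on the two-sphere and the large scale geometry of Hofer's metric}, J. Eur. Math. Soc. 26 (2024).

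\bibitem{FMN} F. Fournier-Facio, N. Monod and S. Nariman, \emph{The bounded cohomology of transformation groups of Euclidean spaces and discs}, with an appendix by A. Kupers, arXiv:2405.20395.

\bibitem{Gei} H. Geiges, \emph{An Introduction to Contact Topology}, Cambridge Univ. Press, 2008.

\bibitem{GS} R. Greene and K. Shiohama, \emph{Diffeomorphisms and volume-preserving embeddings of noncompact manifolds}, Trans. Amer. Math. Soc. 255 (1979), 403--414.

\bibitem{GV} S. Guillermou and N. Vichery, \emph{Viterbo's spectral bound conjecture for homogeneous spaces}, preprint, 2022.

\bibitem{Hae} A. Haefliger, \emph{Homotopy and integrability}, Lecture Notes in Math. 197, Springer, 1971, 133--163.

\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies 170, Princeton Univ. Press, 2009.

\bibitem{McD80} D. McDuff, \emph{On the group of volume-preserving diffeomorphisms of $\R^n$}, Trans. Amer. Math. Soc. 261 (1980), 103--113.

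\bibitem{McD81} D. McDuff, \emph{On groups of volume preserving diffeomorphisms and foliations with transverse volume form}, Proc. London Math. Soc. (3) 43 (1981), 295--320.

\bibitem{McD02} D. McDuff, \emph{Lectures on groups of symplectomorphisms}, arXiv:math/0201032.

\bibitem{Moe} I. Moerdijk, \emph{On the weak homotopy type of \'etale groupoids}, in: Integrable Systems and Foliations, Progr. Math. 145, Birkh\"auser, 1997.

\bibitem{MVZ} A. Monzner, N. Vichery and F. Zapolsky, \emph{Partial quasi-morphisms and quasi-states on cotangent bundles, and symplectic homogenization}, J. Mod. Dyn. 6 (2012); arXiv:1111.0287.

\bibitem{Nar} S. Nariman, \emph{Thurston's fragmentation and c-principles}, arXiv:2011.04156.

\bibitem{Pal} R. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960), 274--277.

\bibitem{Seg} G. Segal, \emph{Classifying spaces related to foliations}, Topology 17 (1978), 367--382.

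\bibitem{She} E. Shelukhin, \emph{Viterbo conjecture for Zoll symmetric spaces}, Invent. Math. 230 (2022).

\bibitem{Sik} J.-C. Sikorav, \emph{Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. 62 (1987), 62--73.

\bibitem{The} D. Th\'eret, \emph{A complete proof of Viterbo's uniqueness theorem on generating functions}, Topology Appl. 96 (1999), 249--266.

\bibitem{Vit92} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992), 685--710.

\bibitem{Vit22} C. Viterbo, \emph{Inverse reduction inequalities for spectral numbers and applications}, preprint, 2022.

\end{thebibliography}

\end{document}
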